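\documentclass[a4paper,12pt]{article}
\usepackage[text={6.5in,8.4in},centering]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\Norm}[1]{\left\| #1 \right\|}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calM}{\mathcal{M}}

\title{A short proof of the two-point correlation formula\\ for the stochastic heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\begin{minipage}{5in}
\footnotesize \textbf{Abstract:}
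Chen, Hu and Nualart found a closed formula for the two-point correlation
function of the linear stochastic heat equation on $\R$ started from a signed
measure. We give a short proof of it in the same generality. At each fixed time,
the covariance satisfies a first-order linear differential equation in the
distance between the two points, and the formula is the solution that has
Gaussian decay. The proof uses It\^o's isometry and one Gaussian integral. It
needs no series, no integral transform and no local time.
\end{minipage}
\end{center}

\section{Introduction}

This note concerns the stochastic heat equation
\begin{equation}\label{E:SHE}
\begin{cases}
\displaystyle
\left(\frac{\partial}{\partial t}-\frac{\nu}{2}\frac{\partial^2}{\partial x^2}\right)u(t,x)
=\rho(u(t,x))\,\dot W(t,x), & t>0,\ x\in\R,\\[0.8em]
u(0,\cdot)=\mu,
\end{cases}
\end{equation}
driven by space-time white noise. Here $\nu>0$ and $\rho$ is Lipschitz, the case
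of interest being $\rho(u)=\lambda u$ with $\lambda\in\R$. The initial condition
is taken from the class $\calM_H(\R)$ of signed Borel measures such that
$\int_\R e^{-ax^2}|\mu|(\ud x)<\infty$ for every $a>0$. Put
\[
G_\nu(t,x):=\frac{1}{\sqrt{2\pi\nu t}}\,e^{-x^2/(2\nu t)},
\qquad
J_0(t,x):=\int_\R G_\nu(t,x-z)\,\mu(\ud z).
\]
The last integral converges absolutely for all $t>0$ and $x\in\R$. We write
$\Norm{\cdot}_2$ for the norm of $L^2(\Omega)$, and
\[
(f\star g)(t,x):=\int_0^t\ud s\int_\R\ud y\: f(t-s,x-y)\,g(s,y).
\]

By a \emph{solution} we mean an adapted, jointly measurable random field $u$ such
that, for every $t>0$ and $x\in\R$,
\begin{gather}
\bigl(G_\nu^2\star\Norm{\rho(u)}_2^2\bigr)(t,x)<\infty,\label{E:Finite}\\
u(t,x)=J_0(t,x)+\int_0^t\!\!\int_\R G_\nu(t-s,x-y)\,\rho(u(s,y))\,W(\ud s,\ud y)
\quad\text{a.s.}\label{E:Mild}
\end{gather}
Condition \eqref{E:Finite} says that the integrand in \eqref{E:Mild} is square
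integrable, as the Walsh integral \cite{Walsh} requires. This is
\cite[Definition 2.1]{CD} without its $L^2(\Omega)$-continuity requirement,
which we do not need. Chen and Dalang \cite[Theorem 2.4]{CD} showed that a
solution exists for every $\mu\in\calM_H(\R)$. Our argument applies to any
solution and uses none of their estimates or formulas. Its only stochastic
input is that Walsh integrals are centered and satisfy It\^o's isometry, so that
\begin{equation}\label{E:Ito}
\begin{aligned}
\E[u(t,x_1)u(t,x_2)]={}&J_0(t,x_1)J_0(t,x_2)\\
&+\int_0^t\ud s\int_\R\ud y\:
G_\nu(t-s,x_1-y)\,G_\nu(t-s,x_2-y)\Norm{\rho(u(s,y))}_2^2 .
\end{aligned}
\end{equation}

For $\rho(u)=\lambda u$, Chen, Hu and Nualart \cite[Theorem 2.1]{CHN} expressed
the left side of \eqref{E:Ito} as the integral of an explicit kernel against
$\mu\otimes\mu$. Their proof starts from the second moment formula of \cite{CD},
which is obtained by iterating \eqref{E:Ito}, evaluating the iterates by Beta
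integrals, and summing the resulting series. Two time convolutions remain, and
these are computed with partial fractions and tables of Laplace transforms.

The same paper has a second proof, for initial data with a bounded density. It
combines the Feynman--Kac formula for moments with the joint law of Brownian
motion and its local time, a law that goes back to Ray and A.~N.~Borodin (see
Pitman \cite{Pitman}). Feynman--Kac formulas with Brownian bridges allow measures
as initial data \cite{BC,HL}, but they must first be established by regularizing
the noise and passing to a limit. For $\mu=\delta_0$, Chen \cite{Chen} recovered
the formula from the contour integrals of Borodin and Corwin \cite{BoC}.
Recently, Chen and Jim\'enez \cite[Theorem 1.3]{CJ} computed the second moment in
that case by Picard iteration and Mittag-Leffler functions.

\bigskip
Our aim is to read the formula off \eqref{E:Ito} directly. Fix $t$ and $x$, and
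let $C_a$ be the covariance of $u(t,x-a/2)$ and $u(t,x+a/2)$, for $a\ge0$.
Substituting \eqref{E:Ito} into itself \emph{once} gives
\begin{equation}\label{E:ODE}
-\frac{\partial C_a}{\partial a}=\frac{\lambda^2}{2\nu}\,(C_a+D_a),
\end{equation}
where $D_a$ is an explicit Gaussian integral of the initial data. Time is only a
parameter in \eqref{E:ODE}, and an integrating factor solves the equation. In
particular, the second moment does not have to be found first.

The idea behind \eqref{E:ODE} is classical in heat conduction. Formally, the
two-point function solves a heat equation in the region $a>0$ with a Robin
condition at $a=0$, and the operator $\partial_a+\lambda^2/(2\nu)$ turns this into
a Dirichlet condition. This device is used in the method of images for a
radiating boundary; see Bryan \cite{Bryan} and Carslaw and Jaeger \cite{CaJ}. The
resulting exponentially weighted integral of free kernels is also a known form
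of the propagator of a delta potential \cite{GS}. What we add is a derivation of
\eqref{E:ODE} from the isometry alone. It requires no boundary value problem, no
uniqueness theorem, and no approximation of the noise or of $\mu$.

\bigskip
Section \ref{S:Main} states the formula, together with a comparison for nonlinear
$\rho$ that follows from the same argument. The proofs are in Sections
\ref{S:Proof} and \ref{S:Cor}. The results of \cite{CHN} on Malliavin calculus
are a separate matter and are not treated here.

\bigskip
As in \cite{CHN}, $\Phi$ is the standard normal distribution function, and for a
pair $(w_1,w_2)$ we set $\bar w:=(w_1+w_2)/2$ and $\Delta w:=w_2-w_1$.

\section{Main Results}\label{S:Main}

For $t>0$ and $z_1,z_2,y\in\R$, let $\ell:=|y|+|y-(z_1-z_2)|$ and define
\begin{align*}
\calK^\dagger(t,z_1,z_2,y;\lambda)
&:=\frac{\lambda^2}{2\nu}\,G_{\nu/2}(t,\bar z)\,
\exp\left(\frac{\lambda^4t-2\lambda^2\ell}{4\nu}\right)
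\Phi\left(\frac{\lambda^2t-\ell}{\sqrt{2\nu t}}\right),\\
\calK^*(t,z_1,z_2,y;\lambda)
&:=G_\nu(t,z_1)\,G_\nu(t,z_2)+\calK^\dagger(t,z_1,z_2,y;\lambda).
\end{align*}

\begin{theorem}[Chen, Hu and Nualart \cite{CHN}]\label{T:Main}
Let $u$ solve \eqref{E:SHE} with $\rho(u)=\lambda u$ and $\mu\in\calM_H(\R)$.
For every $t>0$ and $x_1,x_2\in\R$,
\begin{equation}\label{E:Main}
\begin{aligned}
\E[u(t,x_1)u(t,x_2)]={}&J_0(t,x_1)J_0(t,x_2)\\
&+\iint_{\R^2}\mu(\ud z_1)\mu(\ud z_2)\:
\calK^\dagger(t,x_1-z_1,x_2-z_2,x_1-x_2;\lambda).
\end{aligned}
\end{equation}
Equivalently,
\begin{equation}\label{E:Main2}
\E[u(t,x_1)u(t,x_2)]=\iint_{\R^2}\mu(\ud z_1)\mu(\ud z_2)\:
\calK^*(t,x_1-z_1,x_2-z_2,x_1-x_2;\lambda),
\end{equation}
and on the diagonal
\begin{equation}\label{E:Main3}
\Norm{u(t,x)}_2^2=\iint_{\R^2}\mu(\ud z_1)\mu(\ud z_2)\:\calK^*(t,x-z_1,x-z_2,0;\lambda).
\end{equation}
All these integrals converge absolutely.
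\end{theorem}

\begin{example}[Delta initial data]
For $\mu=\delta_0$, formula \eqref{E:Main3} reads
\[
\Norm{u(t,x)}_2^2=G_{\nu/2}(t,x)\left(\frac{1}{\sqrt{4\pi\nu t}}
+\frac{\lambda^2}{2\nu}\,e^{\lambda^4t/(4\nu)}\,
\Phi\left(\lambda^2\sqrt{\frac{t}{2\nu}}\right)\right).
\]
Multiplied by $\lambda^2$, this is the kernel $\calK$ of
\cite[Proposition 2.2]{CD}. That kernel is the starting point of the proof in
\cite{CHN}, whereas here it is a consequence.
\end{example}

For nonlinear $\rho$, the argument gives a differential inequality. It leads to
the following bounds, which can also be obtained by combining Theorem
\ref{T:Main} with \cite[(2.22) and (2.24)]{CD}.

\begin{corollary}\label{C:Comp}
Let $u$ solve \eqref{E:SHE} with $\mu\in\calM_H(\R)$. If $|\rho(v)|\le|\lambda v|$
for all $v\in\R$, then \eqref{E:Main} holds with ``$\le$'' in place of ``$=$''.
If $|\rho(v)|\ge|\lambda v|$ for all $v\in\R$, then it holds with ``$\ge$''.
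\end{corollary}

\section{Proof of Theorem \ref{T:Main}}\label{S:Proof}

For $a\ge0$, let
\[
P_a(t,x):=G_{\nu/2}(t,x)\,G_{2\nu}(t,a).
\]
Since $y_1^2+y_2^2=2\bar y^2+(\Delta y)^2/2$, we have
\begin{equation}\label{E:Prod}
G_\nu(t,y_1)\,G_\nu(t,y_2)=P_{|\Delta y|}(t,\bar y).
\end{equation}
In particular $P_0=G_\nu^2$. Since $(a+b)^2\ge a^2+b^2$ for $a,b\ge0$, we also have
\begin{equation}\label{E:Decay}
P_{a+b}(s,y)\le e^{-a^2/(4\nu t)}\,P_b(s,y),\qquad 0<s\le t.
\end{equation}
The one computation we need says that convolving these kernels amounts to
integrating in the index.

\begin{lemma}\label{L:Conv}
For all $a,b\ge0$,
\[
P_a\star P_b=\frac{1}{2\nu}\int_a^\infty P_{r+b}\,\ud r.
\]
\end{lemma}

\begin{proof}
Write $g:=G_{2\nu}$. By the semigroup property of $G_{\nu/2}$, the claim is that
\begin{equation}\label{E:gg}
\int_0^t g(t-s,a)\,g(s,b)\,\ud s=\frac{1}{2\nu}\int_a^\infty g(t,r+b)\,\ud r.
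\end{equation}
For $\alpha,\beta>0$, the function
\[
w(s):=\frac{1}{\sqrt{2\nu t}}\left(\alpha\sqrt{\frac{s}{t-s}}-\beta\sqrt{\frac{t-s}{s}}\right)
\]
increases from $-\infty$ to $\infty$ on $(0,t)$, and
\[
\frac{\alpha^2}{t-s}+\frac{\beta^2}{s}=\frac{(\alpha+\beta)^2}{t}+2\nu w^2,
\qquad
w'=\frac12\sqrt{\frac{t}{2\nu s(t-s)}}\left(\frac{\alpha}{t-s}+\frac{\beta}{s}\right).
\]
Therefore
\[
\left(\frac{\alpha}{t-s}+\frac{\beta}{s}\right)g(t-s,\alpha)\,g(s,\beta)
=2\,g(t,\alpha+\beta)\,\Phi'(w)\,w',
\]
and the integral of this over $s\in(0,t)$ is $2g(t,\alpha+\beta)$. Take
$\alpha=a+r$ and $\beta=b+r$ with $r>0$. The left side is then
$-2\nu\,\partial_r[g(t-s,a+r)\,g(s,b+r)]$. Integrating over $r>0$ as well, we get
from Tonelli's theorem
\[
2\nu\int_0^t g(t-s,a)\,g(s,b)\,\ud s=2\int_0^\infty g(t,a+b+2r)\,\ud r,
\]
which is \eqref{E:gg}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Main}]
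Put $\kappa:=\lambda^2/(2\nu)$ and $f:=\Norm{\rho(u)}_2^2$. For $a\ge0$, define
\[
C_a:=P_a\star f,\qquad
D_a(t,x):=\iint_{\R^2}\mu(\ud z_1)\mu(\ud z_2)\:P_{a+|\Delta z|}(t,x-\bar z).
\]

\medskip\noindent\textbf{Step 1.}
We first rewrite the isometry. By \eqref{E:Prod}, we have $D_0=J_0^2$, and
\eqref{E:Ito} becomes
\begin{equation}\label{E:Cov}
\E[u(t,x_1)u(t,x_2)]=J_0(t,x_1)J_0(t,x_2)+C_{|\Delta x|}(t,\bar x).
\end{equation}
In particular, $\Norm{u}_2^2=D_0+C_0$. By \eqref{E:Decay} and \eqref{E:Prod},
\begin{equation}\label{E:Bound}
C_a(t,x)+\iint_{\R^2}|\mu|(\ud z_1)|\mu|(\ud z_2)\:P_{a+|\Delta z|}(t,x-\bar z)
\le M(t,x)\,e^{-a^2/(4\nu t)},
\end{equation}
where
\[
M(t,x):=(G_\nu^2\star f)(t,x)+\left(\int_\R G_\nu(t,x-z)\,|\mu|(\ud z)\right)^2
\]
is finite by \eqref{E:Finite} and because $\mu\in\calM_H(\R)$. The integrands
defining $C_a$ and $D_a$ are dominated by their values at $a=0$, so $C_a(t,x)$
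and $D_a(t,x)$ are continuous in $a$.

\medskip\noindent\textbf{Step 2.}
Next we derive the differential equation. Lemma \ref{L:Conv} gives
\begin{align}
P_a\star C_0&=(P_a\star P_0)\star f=\frac{1}{2\nu}\int_a^\infty C_r\,\ud r,
\label{E:PC}\\
(P_a\star D_0)(t,x)
&=\iint_{\R^2}\mu(\ud z_1)\mu(\ud z_2)\:(P_a\star P_{|\Delta z|})(t,x-\bar z)
=\frac{1}{2\nu}\int_a^\infty D_r(t,x)\,\ud r.
\label{E:PD}
\end{align}
In \eqref{E:PC} all functions are nonnegative, so Tonelli's theorem applies. In
\eqref{E:PD} Fubini's theorem applies, because the same computation with $|\mu|$
in place of $\mu$ has a finite result by \eqref{E:Bound}. Now
$f=\lambda^2\Norm{u}_2^2=\lambda^2(C_0+D_0)$, and hence
\begin{equation}\label{E:IntEq}
C_a=P_a\star f=\kappa\int_a^\infty(C_r+D_r)\,\ud r .
\end{equation}
The integrand is continuous in $r$, so this gives \eqref{E:ODE}.

\medskip\noindent\textbf{Step 3.}
It remains to solve the equation. Fix $(t,x)$. By \eqref{E:ODE},
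$\partial_a(e^{\kappa a}C_a)=-\kappa e^{\kappa a}D_a$, and by \eqref{E:Bound},
$e^{\kappa a}C_a\to0$ as $a\to\infty$. Thus
\begin{equation}\label{E:Sol}
C_a=\kappa\int_0^\infty e^{\kappa r}D_{a+r}\,\ud r .
\end{equation}
Take $x=\bar x$ and $a=|\Delta x|$, and write $\ell=|\Delta x|+|\Delta z|$. By
Fubini's theorem, with absolute convergence again supplied by \eqref{E:Bound},
\[
C_{|\Delta x|}(t,\bar x)=\iint_{\R^2}\mu(\ud z_1)\mu(\ud z_2)\:
\kappa\,G_{\nu/2}(t,\bar x-\bar z)\int_0^\infty e^{\kappa r}\,G_{2\nu}(t,\ell+r)\,\ud r.
\]
Completing the square gives
$e^{\kappa r}G_{2\nu}(t,\ell+r)=e^{\nu\kappa^2t-\kappa\ell}\,G_{2\nu}(t,\ell+r-\lambda^2t)$,
so the inner integral equals
\[
\exp\left(\frac{\lambda^4t-2\lambda^2\ell}{4\nu}\right)
\Phi\left(\frac{\lambda^2t-\ell}{\sqrt{2\nu t}}\right).
\]
The integrand against $\mu\otimes\mu$ is therefore
$\calK^\dagger(t,x_1-z_1,x_2-z_2,x_1-x_2;\lambda)$, and \eqref{E:Cov} is
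\eqref{E:Main}. Writing $J_0(t,x_1)J_0(t,x_2)$ as a double integral gives
\eqref{E:Main2}, and setting $x_1=x_2$ gives \eqref{E:Main3}.
\end{proof}

\begin{remark}
Identity \eqref{E:gg} is not new. It is an integrated form of the decomposition
of a Brownian path at its first passage through a level, and it is closely
related to the convolution rule for passage times in \cite[Lemma 4.1]{CHN}.
With $s=t\sin^2\theta$ it becomes Behnad's extension \cite{Behnad} of Craig's
formula for the Gaussian tail. The change of variable $s\mapsto w$ is a version of
the Cauchy--Schl\"omilch substitution.
\end{remark}

\begin{remark}
The kernel of \cite{CD} is not needed for uniqueness or for the convergence of
the Picard scheme either, when $\rho(u)=\lambda u$. The difference of two
solutions is a solution with $\mu=0$, so it vanishes by \eqref{E:Main3}. The
increments of the Picard scheme started at $u_0=J_0$ are orthogonal and satisfy
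$\Norm{u_{n+1}}_2^2=\lambda^2P_0\star\Norm{u_n}_2^2$. As in \eqref{E:PD},
$\lambda^2P_0\star D_b=\kappa\int_b^\infty D_r\,\ud r$, so by induction
\[
\Norm{u_{n+1}}_2^2=\kappa\int_0^\infty\frac{(\kappa r)^n}{n!}\,D_r\,\ud r,\qquad n\ge0.
\]
These terms are summable by the Gaussian bound on $D_r$ in \eqref{E:Bound}.
\end{remark}

\section{Proof of Corollary \ref{C:Comp}}\label{S:Cor}

\begin{proof}[Proof of Corollary \ref{C:Comp}]
Keep the notation of Section \ref{S:Proof}. The linearity of $\rho$ was not used
before \eqref{E:IntEq}. Suppose that $|\rho(v)|\le|\lambda v|$, so that
$f\le\lambda^2(C_0+D_0)$. Fix $(t,x)$ and let
$I(a):=\int_a^\infty(C_r+D_r)\,\ud r$. Then \eqref{E:PC} and \eqref{E:PD} give
$C_a\le\kappa I(a)$, and so
\[
-\bigl(e^{\kappa a}I(a)\bigr)'
=e^{\kappa a}\bigl(C_a+D_a-\kappa I(a)\bigr)\le e^{\kappa a}D_a .
\]
By \eqref{E:Bound}, $e^{\kappa a}I(a)\to0$ as $a\to\infty$. Integrating over
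$(a,\infty)$ yields
\[
C_a\le\kappa I(a)\le\kappa\int_0^\infty e^{\kappa r}D_{a+r}\,\ud r .
\]
The right side is that of \eqref{E:Sol}, which was evaluated in Step 3, and
\eqref{E:Cov} gives the upper bound. If $|\rho(v)|\ge|\lambda v|$, every
inequality above is reversed.
\end{proof}

\end{document}
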